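\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BA}{B\setminus A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\runin}[1]{\medskip\textit{#1}.}

\title{An elementary proof of the projectibility criterion\\ for exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network model is consistent under sampling, or projective, when the
distribution it assigns to a sub-network is the marginal of the one it assigns
to the whole. Shalizi and Rinaldo proved that a discrete exponential family is
projective exactly when its sufficient statistics have separable increments.
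We give a short, self-contained proof of their theorem. One direction takes a
single summation. The other, which rested on the uniqueness theorem for Laplace
transforms, follows by iterating the quadratic $(2r-1)^2$. No complex analysis,
Fourier inversion or differentiation is used. The proof covers countably
infinite sample spaces, real-valued statistics and arbitrary open parameter
sets.
\end{abstract}

\noindent\textit{Key words and phrases.} Exponential family, projective family,
separable increments, exponential random graph model, Chebyshev polynomial.

\section{Introduction}

Network data usually describe only some of the nodes in the population of
interest. An exponential random graph model (ERGM) then offers two
distributions for what was observed. One comes from writing the model down for
the sampled nodes, and the other from writing it down for the population and
summing out everything unobserved. If the two always agree, the model is called
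\emph{projective}. Shalizi and Rinaldo \cite{SR} determined when this happens,
for ERGMs and for discrete exponential families in general. Their criterion,
\emph{separable increments}, is combinatorial: the number of ways to extend a
configuration while changing the sufficient statistic by a given amount must
not depend on the configuration.

In this article we give a simpler proof of that criterion. The original has two
separate halves. Sufficiency is reached through three lemmas, which factorize a
joint volume factor, show that the statistic has independent increments and a
projective law, and transfer this back to the observations. Necessity is
reduced to the uniqueness theorem for multivariate Laplace transforms, quoted
from \cite{BN}. The usual proof of that theorem continues the transform to
complex arguments and then appeals to Fourier uniqueness.

We need neither the lemmas nor the uniqueness theorem. Sufficiency can be read
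off from the formula for the marginal distribution. For necessity we use the
fact that volume factors are integers. Because of this, two volume factors that
differ have a leading discrepancy, and one explicit polynomial detects it.
Beyond manipulating absolutely convergent series, we use only that countably
many hyperplanes cannot cover a nonempty open subset of $\R^d$.

\runin{Outline} Section~\ref{sec:setting} fixes the setting.
Section~\ref{sec:main} states the theorem, explains the idea of the proof and
recovers the main independence properties. Section~\ref{sec:ergm} illustrates
the criterion with subgraph counts. All proofs are in the Appendix, and the
proof of the theorem is complete within Section~\ref{app:main}.

\runin{Related work} The closest work is \cite{SR} itself, which contains the
only earlier proof that we know. The results below are theirs, and our starting
identity \eqref{eq:marginal} appears in the proof of their Proposition~4, where
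it is used in one direction. Later work has examined projectivity for
relational models \cite{JS} and its bearing on inference for ERGMs \cite{SKBS}.

The analytic fact that we prove along the way is a special case of Laplace
uniqueness, and our argument for it adapts three older ideas. Isolating the
leading term is the classical way to prove uniqueness for Dirichlet series
\cite{HR}. Turning equally spaced values of a transform into a statement about
polynomials goes back to Lerch \cite{Lerch}. Both of those arguments need
parameter values tending to infinity, which a small parameter set does not
supply. We avoid this by using the fast growth of Chebyshev polynomials at an
endpoint to make one term of a vanishing sum outweigh all the others. Borwein,
Erd\'elyi and K\'os \cite{BEK} used that device to bound the multiplicity of
zeros of polynomials with restricted coefficients. Our contribution is to
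combine these ideas into a direct proof of the criterion.

\section{Projective models and exponential families}\label{sec:setting}

We work in the setting of \cite{SR}. Let $\mathcal{A}$ be a collection of
finite subsets of a countable index set. Each $A\in\mathcal{A}$ has a nonempty
sample space $\X_A$, finite or countably infinite. Whenever $A\subset B$ we
have $\X_B=\X_A\times\X_{\BA}$, and we write a point of $\X_B$ as $(x,y)$. For
networks, $x$ is the graph on the node set $A$, and $y$ records the dyads of
$B$ that do not lie inside $A$.

Fix a nonempty open set $\Theta\subseteq\R^d$ and statistics
$t_A\colon\X_A\to\R^d$. For $\theta\in\Theta$, the distribution
$\mathbb{P}_{A,\theta}$ has mass function
\[
p_{A,\theta}(x)=\frac{e^{\ip{\theta}{t_A(x)}}}{z_A(\theta)},
\qquad
z_A(\theta)=\sum_{x\in\X_A}e^{\ip{\theta}{t_A(x)}}<\infty .
\]
In \cite{SR} the statistics are also minimal, and $\mathcal{A}$ is closed under
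subsets and unions. We will not need either assumption.

\begin{definition}
The family is \emph{projective} if, for all $A\subset B$ in $\mathcal{A}$ and
all $\theta\in\Theta$,
\begin{equation}\label{eq:projective}
\sum_{y\in\X_{\BA}}p_{B,\theta}(x,y)=p_{A,\theta}(x)
\qquad\text{for every }x\in\X_A .
\end{equation}
\end{definition}

Extending $x$ by $y$ changes the statistic by the \emph{increment}
$t_{\BA}(x,y)=t_B(x,y)-t_A(x)$. The \emph{conditional volume factor} counts the
extensions with a given increment $\delta\in\R^d$:
\[
v_{\BA|A}(\delta,x)=\bigl|\{y\in\X_{\BA}: t_{\BA}(x,y)=\delta\}\bigr| .
\]

\section{Projective structure and separable increments}\label{sec:main}

\begin{definition}
The statistics have \emph{separable increments} if, for all $A\subset B$ in
$\mathcal{A}$ and all $\delta\in\R^d$, the number $v_{\BA|A}(\delta,x)$ is the
same for every $x\in\X_A$.
\end{definition}

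The definition in \cite{SR} also asks that the set of possible increments be
the same for every $x$. This is implied, since that set is where
$v_{\BA|A}(\cdot,x)$ is positive.

\begin{theorem}[Shalizi and Rinaldo \cite{SR}, Theorem 1]\label{thm:main}
The exponential family $\{\mathbb{P}_{A,\theta}\}$ is projective if and only if
its sufficient statistics have separable increments.
\end{theorem}

The idea of the proof is as follows. Summing out $y$ reweights
$p_{A,\theta}(x)$ by the generating function of $v_{\BA|A}(\cdot,x)$, so
projectibility says that this generating function does not depend on $x$. If
two volume factors differ, their difference gives an exponential sum which
vanishes on $\Theta$ and has a leading term. Sampling that sum at $n+1$ equally
spaced points of a short segment lets us apply any polynomial of degree $n$ to
its terms. The price is that the leading term is separated from the rest by a
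gap of order only $1/n$. But each application of $r\mapsto(2r-1)^2$ doubles the
degree and at least quadruples the gap. At degree $n$ the gap has therefore
grown by a factor of at least $n^2$, and the leading term is too large to
cancel.

\subsection{Independence properties}

In \cite{SR}, independence of the increments is a step toward the theorem. Here
it is a quick consequence. Write $(X_A,X_{\BA})$ for an observation from
$\mathbb{P}_{B,\theta}$, and set $T_A=t_A(X_A)$ and
$T_{\BA}=t_{\BA}(X_A,X_{\BA})$. The next statement collects Propositions 1
and~2 and Theorem~2 of \cite{SR}.

\begin{proposition}\label{prop:indep}
In a projective family,
\begin{equation}\label{eq:conditional}
\mathbb{P}_{B,\theta}(X_{\BA}=y\mid X_A=x)
=\frac{z_A(\theta)}{z_B(\theta)}\,e^{\ip{\theta}{t_{\BA}(x,y)}} .
\end{equation}
Moreover, $T_{\BA}$ is independent of $X_A$, and hence of $T_A$.
\end{proposition}

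\subsection{Remarks and extensions}

\textit{Infinite sample spaces}. The necessity proof in \cite{SR} normalizes
the volume factors by $|\X_{\BA}|$. When that space is infinite, the step needs
a small repair, such as a preliminary exponential tilt. Our proof treats finite
and infinite spaces alike.

\runin{Short segments of parameters} Fix $A\subset B$, and let $\theta$ be such
that $\ip{\theta}{\cdot}$ is one-to-one on the possible increments. The proof
of necessity uses \eqref{eq:projective} only at the parameters $(1+s)\theta$
with $0\le s\le\varepsilon$, for an arbitrarily small $\varepsilon>0$. In
physical terms, consistency over a narrow range of temperatures, for one
generic energy function, already forces separable increments.

\runin{Other base measures} Theorem~\ref{thm:main}, here as in \cite{SR},
concerns densities with respect to counting measure. We use this to find the
leading term. With nonuniform weights on an infinite space, or with continuous
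observations, a leading term need not exist, and our argument does not replace
the general uniqueness theorem in those settings.

\section{Application: Subgraph counts in random graph models}\label{sec:ergm}

Let $\mathcal{A}$ consist of all finite sets of nodes, and let $\X_A$ be the
set of simple undirected graphs on $A$. To rule out projectibility, it is
enough to find two graphs with different sets of possible increments. The empty
and the complete graph do this for the motif counts discussed in
\cite[Section~5]{SR}, including triangles and stars with at least two edges.

\begin{proposition}\label{prop:motif}
Let $H$ be a graph with at least three nodes and at least one edge. Suppose
that one fixed coordinate of every $t_A$ counts the subgraphs, not necessarily
induced, that are isomorphic to $H$. Then the family is not projective.
\end{proposition}

\section{Conclusion}

The projectibility criterion has two ingredients. One is that proportional
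probability distributions are equal. The other is that a nontrivial exponential
sum with integer coefficients cannot converge absolutely to zero throughout an
open set. Both can be checked by hand, so the criterion can be proved without
any of the analytic theory of exponential families.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Fix $A\subset B$, abbreviate $v_{\BA|A}$ to $v$, and put
$L_x(\theta)=\sum_\delta v(\delta,x)e^{\ip{\theta}{\delta}}$. Grouping the
extensions of $x$ by their increments gives
\begin{equation}\label{eq:marginal}
\sum_y p_{B,\theta}(x,y)
=p_{A,\theta}(x)\,\frac{z_A(\theta)}{z_B(\theta)}\,L_x(\theta).
\end{equation}
In particular $L_x(\theta)$ is finite on $\Theta$, and so every $v(\delta,x)$
is finite. Two probability mass functions are equal exactly when they are
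proportional. Hence \eqref{eq:projective} holds if and only if $L_x(\theta)$
does not depend on $x$.

\runin{Sufficiency} If $v(\cdot,x)$ does not depend on $x$, then neither does
$L_x$.

\runin{Necessity} Suppose that the family is projective, but that for some
$x,x'$ the integer-valued function $c=v(\cdot,x)-v(\cdot,x')$ is not
identically zero. Let $D$ be the countable set on which it is nonzero. Since
$L_x=L_{x'}$,
\begin{equation}\label{eq:vanish}
\sum_{\delta\in D}c(\delta)e^{\ip{\theta}{\delta}}=0
\qquad\text{for all }\theta\in\Theta,
\end{equation}
and the series converges absolutely.

Choose $\theta\in\Theta$ so that the numbers $\ip{\theta}{\delta}$,
$\delta\in D$, are distinct. This excludes only countably many hyperplanes, a
set of measure zero. Since $|c|\ge1$ on $D$, absolute convergence allows only
finitely many of these numbers above any given level. So there is a level $m$
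exceeded by exactly one of them. That is, $u_\delta=\ip{\theta}{\delta}-m$ is
positive at one point $\delta_0$ and at most $0$ on the rest of $D$. Set
$w_\delta=c(\delta)e^{u_\delta}$, so that $w_{\delta_0}\neq0$ and
$\sum_\delta|w_\delta|<\infty$.

Take $\varepsilon>0$ with $(1+s)\theta\in\Theta$ for $0\le s\le\varepsilon$.
Evaluating \eqref{eq:vanish} at $(1+s)\theta$ and dividing by $e^{(1+s)m}$
gives $\sum_\delta w_\delta e^{su_\delta}=0$. Linear combinations of the cases
$s=0,\varepsilon/n,2\varepsilon/n,\dots,\varepsilon$ then give, for every
$n\ge1$,
\begin{equation}\label{eq:poly}
\sum_{\delta\in D}w_\delta\,Q\bigl(e^{\varepsilon u_\delta/n}\bigr)=0
\qquad\text{for every polynomial $Q$ of degree at most $n$.}
\end{equation}

The quadratic $f(r)=(2r-1)^2$ maps $[0,1]$ into itself and satisfies
$f(1+h)\ge1+4h$. Its $k$th iterate\footnote{This is a shifted Chebyshev
polynomial: $Q(\cos^2\phi)=\cos^2 n\phi$. The proof does not use that fact.}
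$Q$ therefore has degree $n=2^k$, maps $[0,1]$ into itself, and satisfies
$Q(1+h)\ge1+n^2h$ for $h\ge0$. In \eqref{eq:poly}, the value of $Q$ thus lies
in $[0,1]$ for each $\delta\ne\delta_0$. For $\delta_0$ it is at least
$n^2(e^{\varepsilon u_{\delta_0}/n}-1)\ge n\varepsilon u_{\delta_0}$. Hence
\[
n\,\varepsilon u_{\delta_0}\,|w_{\delta_0}|
\;\le\;\sum_{\delta\ne\delta_0}|w_\delta|\;<\;\infty
\qquad\text{for all } n=2^k,
\]
which is false for large $k$. \qed

\subsection{Other proofs}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
By projectibility, the conditional probability is
$p_{B,\theta}(x,y)/p_{A,\theta}(x)$, which is \eqref{eq:conditional}. Summing
over the $y$ with increment $\delta$ gives
\[
\mathbb{P}_{B,\theta}(T_{\BA}=\delta\mid X_A=x)
=\frac{z_A(\theta)}{z_B(\theta)}\,v_{\BA|A}(\delta,x)\,e^{\ip{\theta}{\delta}} .
\]
By Theorem~\ref{thm:main}, this does not depend on $x$.
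\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:motif}]
Let $B$ have as many nodes as $H$, and obtain $A$ by deleting one node. No
graph on $A$ contains $H$, so the relevant coordinate of the increment is the
number of copies of $H$ in $(x,y)$. Let $N$ be the number of copies in the
complete graph on $B$. If $x$ is complete, some extension attains $N$. If $x$
is empty, every extension lacks an edge inside $A$, since $|A|\ge2$. By
symmetry, each edge of the complete graph on $B$ lies in a copy of $H$, so no
extension attains $N$. The increments are therefore not separable, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
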